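# Brown–Comenetz representability for approximable triangulated categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Sun and Zhang proved a Brown–Comenetz dual of Neeman's representability theorem for categories that are linear over a field and have a compact silting object. We prove it for every locally Hom-finite approximable category over every commutative noetherian ring, with an equivalence in place of a full functor. Weak approximability does not suffice. We also prove a version for dualizing complexes, and a version without Hom-finiteness which holds *if and only if* the category is approximable.

## 1. Introduction

### Setting

Throughout, $\mathcal T$ is a triangulated category with coproducts and a compact generator $G$. Thus $\mathcal T$ has products, its idempotents split, and Brown representability holds [N96]. Put $H^iX=\mathcal T(G,X[i])$. We always assume that, for some $a\ge1$,
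$$H^iG=0\quad\text{for } i\ge a.\tag{$*$}$$

We use the t-structure generated by $G$ [AJS]. The aisle $\mathcal T^{\le0}$ is the closure of $\{G[n]:n\ge0\}$ under coproducts, extensions and summands, and
$$\mathcal T^{\ge n}=\{X: H^iX=0\text{ for }i<n\}.$$
By $(*)$, $H^i$ vanishes on $\mathcal T^{\le n}$ for $i\ge n+a$.

Write $\mathcal X*\mathcal Y$ for the class of middle terms of triangles $X\to Z\to Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. Let $\overline{\langle G\rangle}_N^{[r,s]}$ consist of the summands of $N$-fold extensions of coproducts of objects $G[-i]$ with $r\le i\le s$. We omit the bar when only finite coproducts are allowed. The category $\mathcal T$ is *approximable* if, for some $N\geq 1$,
$$\mathcal T^{\le0}\subseteq\overline{\langle G\rangle}_N^{[-N,N]}*\mathcal T^{\le-1}.$$
This does not depend on $G$ [N26]. As usual, $\mathcal T_c^-=\bigcap_m\mathcal T^c*\mathcal T^{\le-m}$ and $\mathcal T_c^b=\mathcal T_c^-\cap\mathcal T^b$.

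Suppose $\mathcal T$ is linear over a commutative ring $R$. It is *locally Hom-finite* if every $H^iG$ is finitely generated. For an injective $R$-module $J$, the *Brown–Comenetz dual* $E_J$ of $G$ is defined by
$$\mathcal T(X,E_J)\cong\operatorname{Hom}_R(H^0X,J).$$
For a thick subcategory $\mathcal E\subseteq\mathcal T$, put
$$\widehat{\mathcal E}=\bigcap_m\mathcal T^{\ge m}*\mathcal E,\qquad yX=\mathcal T(X,-)|_{\mathcal E}.$$
Functors on $\mathcal E$ are additive with values in abelian groups. They and their natural transformations are then automatically $R$-linear.

### Previous results

Let $R$ be noetherian, and let $\mathcal T$ be approximable and locally Hom-finite. Neeman [N26, Theorem 1.4(i)] proved that the restricted Yoneda functor from $\mathcal T_c^-$ to locally finite cohomological functors on $\mathcal T^c$ is full and essentially surjective. It identifies $\mathcal T_c^b$ with the finite functors. A consequence [G, Lemma 4.1] is
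$$\mathcal T_c^b=\Big\{X:\bigoplus_iH^iX\text{ is finitely generated over }R\Big\}.\tag{1}$$
Manali Rahul [MR] extended Neeman's theorem to closures of $\mathcal T^c$ in other metrics. There too the approximating objects are compact.

Chen, Sun and Zhang [CSZ, Question 1.1] asked for a dual theory for arbitrary approximable categories. Over a field $k$ they take $\mathcal E=\operatorname{thick}(E_k)$ and $\mathcal T_c^+=\widehat{\mathcal E}$. Their main result [CSZ, Theorem 1.2] assumes that $\mathcal T$ is locally Hom-finite and **has a compact silting object**, so that one can take $a=1$. It says that $y$ is full on $\mathcal T_c^+$, that its essential image consists of the locally finite homological functors, and that it identifies $(\mathcal T_c^b)^{\rm op}$ with the finite ones. To my knowledge this is the best previous result on the question.

Over a field, every cohomological functor on $\mathcal T^c$ with finite-dimensional values is known to be represented by a pure-injective object of $\mathcal T$ [CKN, KR]. See [Mo] for an existence result over noetherian rings. These results do not place the representing object in $\mathcal T_c^+$, and Example 5.2 shows that it need not lie there.

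### New results

Let $R$ be a commutative noetherian ring. For a maximal ideal $\mathfrak m$, let $I_{\mathfrak m}$ be the injective hull of $R/\mathfrak m$, and put $E_{\mathfrak m}=E_{I_{\mathfrak m}}$. The ring $\widehat R_{\mathfrak m}=\operatorname{End}_R(I_{\mathfrak m})$ acts on $E_{\mathfrak m}$. Let $\mathcal E$ be the thick subcategory generated by all the $E_{\mathfrak m}$, and put $\mathcal T_c^+=\widehat{\mathcal E}$.

Call a homological functor $\Phi$ on $\mathcal E$ *locally finite* if

- every $\Phi(E_{\mathfrak m}[i])$ is finitely generated over $\widehat R_{\mathfrak m}$, and
- for each $n$, this module is nonzero for only finitely many pairs $(\mathfrak m,i)$ with $i\ge n$.

Call it *finite* if moreover only finitely many pairs occur in total. Over a field these are the definitions of [CSZ].

**Theorem A.** *Let $R$ be any commutative noetherian ring, and let $\mathcal T$ be $R$-linear, approximable and locally Hom-finite.*

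1. *$\mathcal T_c^+$ consists of the objects $X\in\mathcal T^+$ for which every $H^iX$ is artinian.*
2. *The functor $y$ is an equivalence from $(\mathcal T_c^+)^{\rm op}$ to the category of locally finite homological functors on $\mathcal E$.*
3. *The finite functors correspond to $\mathcal T_c^+\cap\mathcal T^b$. If $R$ is artinian, this category is $\mathcal T_c^b$.*

This answers the question of [CSZ] for Neeman's first representability theorem, under exactly Neeman's hypotheses. It applies to spectra, with $R=\mathbb Z$, and to $\mathbf D_{\rm qc}(V)$ for every proper $R$-scheme $V$. The silting hypothesis already fails for an elliptic curve, where Serre duality gives $H^1G\neq0$ for every compact generator.

For a general $R$, one recovers $\mathcal T_c^b$ by using a dualizing complex.

**Theorem B.** *Keep the hypotheses of Theorem A. Suppose that $R$ has a dualizing complex $\omega$, and that $H^0$ lifts to an $R$-linear exact functor $\Gamma:\mathcal T\to\mathbf D(R)$. (The lift exists if $\mathcal T$ is the derived category of a dg $R$-algebra.) Let $E$ represent $\operatorname{Hom}_{\mathbf D(R)}(\Gamma(-),\omega)$, and put $\mathcal E_\omega=\operatorname{thick}(E)$.*

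1. *$\widehat{\mathcal E}_\omega$ consists of the $X\in\mathcal T^+$ for which every $H^iX$ is finitely generated.*
2. *On $\widehat{\mathcal E}_\omega$ the functor $y$ is full, with square-zero kernel. Its essential image consists of the homological functors $\Phi$ with finitely generated values and $\Phi(E[i])=0$ for $i\gg0$.*
3. *It identifies $(\mathcal T_c^b)^{\rm op}$ with the category of such functors satisfying $\Phi(E[i])=0$ for $|i|\gg0$.*

For the next theorem, $R$ is any commutative ring, for instance $\mathbb Z$, and we assume only $(*)$. Let $I$ be an injective cogenerator and put $E=E_I$. Let $\mathcal E_\Pi$ be the thick subcategory generated by all powers $E^\kappa$. Call a homological functor $\Phi$ on $\mathcal E_\Pi$ *continuous* if all the maps $\Phi(E^\kappa[i])\to\Phi(E[i])^\kappa$ are bijective and $\Phi(E[i])=0$ for $i\gg0$.

**Theorem C.** *The following are equivalent.*

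- (a) *$\mathcal T$ is approximable.*
- (b) *Every continuous functor is isomorphic to $yL$ for some $L\in\widehat{\mathcal E}_\Pi$.*
- (c) *$\widehat{\mathcal E}_\Pi=\mathcal T^+$.*

*In that case $y$ is full on $\mathcal T^+$, with square-zero kernel, and fully faithful on $\mathcal T^b$.*

Section 6 gives a by-product: for a dg algebra $A$, the category $\mathbf D(A)$ is approximable if and only if $\mathbf D(A^{\rm op})$ is.

The main idea is to restate approximability as a condition on ghost maps, which can be tested equally well by mapping out of $G$ or into its duals. This condition yields one fixed order in which cells can be attached to build every object of $\mathcal E$, up to summands (Lemma 3.3). That lemma replaces the silting hypothesis. Lemmas 3.2 and 3.5 adapt Neeman's approximating systems and weak triangles [N26], and Lemma 3.4 is a form of Brown's cell-attachment argument. No result of [CSZ] is used in the proofs.

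## 2. Ghosts

Let $H^n_\heartsuit$ denote cohomology for the t-structure. For $f:Y\to X$, we have $H^n_\heartsuit f=0$ if and only if the induced map $Y^{\le n}\to X^{\ge n}$ is zero. Hence:

**(T)** Suppose $H^n_\heartsuit f=0$. If $X\in\mathcal T^{\ge n}$, then $f$ factors through $\mathcal T^{\ge n+1}$. If $Y\in\mathcal T^{\le n}$, then $f$ factors through $\mathcal T^{\le n-1}$.

We also use the *ghost lemma* (see [C]): if $\mathcal T(\mathcal X,f)=0$ and $\mathcal T(\mathcal Y,g)=0$, then $\mathcal T(\mathcal X*\mathcal Y,gf)=0$. It and its dual follow at once from the long exact sequences.

Call $f$ an *$N$-ghost* if $H^if=0$ for $|i|\le N$. Consider the condition

$(\mathrm G_N)$: *$H^0_\heartsuit$ kills every composite of $N$ maps that are $N$-ghosts.*

By shifting, it implies that $H^n_\heartsuit$ kills every composite of $N$ maps each killed by $H^i$ for $|i-n|\le N$.

**Lemma 2.1.** *An approximable category satisfies $(\mathrm G_N)$ for some $N$. If $(\mathrm G_N)$ holds and $H^iX=0$ for $i\ge-N$, then $X\in\mathcal T^{\le-1}$.*

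*Proof.* Take $N$ as in the definition of approximability, and let $f:Y\to X$ be a composite of $N$ $N$-ghosts. Choose a triangle $P\to Y^{\le0}\to D$ with $P\in\overline{\langle G\rangle}_N^{[-N,N]}$ and $D\in\mathcal T^{\le-1}$. By the ghost lemma, $P\to X$ is zero. So $Y^{\le0}\to X^{\ge0}$ factors through $D$ and is zero.

For the second assertion (compare [BNP, Lemma 3.9]), apply $(\mathrm G_N)$ to identity maps. This gives $H^n_\heartsuit X=0$ for $n\ge0$. Thus $X^{\ge0}\in\bigcap_m\mathcal T^{\ge m}=0$. ∎

In particular, in an approximable category $X\in\mathcal T^b$ if and only if $H^iX=0$ for $|i|\gg0$.

## 3. An abstract representability theorem

Let $\mathcal J$ be an additive category with weak cokernels. A functor $\phi:\mathcal J\to\mathrm{Ab}$ is *coherent* if it is the cokernel of a map between representable functors. Coherent functors are closed under kernels, cokernels and extensions [F]. Each has a *generator*, meaning an element $w\in\phi(J)$ for which $\mathcal J(J,-)\to\phi$ is onto.

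Let $S:\mathcal J\to\mathcal T$ be an additive functor. In this section $\mathcal E$ is the thick subcategory generated by its image. For a functor $\Phi$ on $\mathcal E$, define functors on $\mathcal J$ by
$$\Phi^i=\Phi(S(-)[-i]),\qquad y^iX=(yX)^i.$$
We assume that there is an integer $b\ge1$ with the following properties.

- **(S1)** $SJ\in\mathcal T^{\ge-b}$ and $\mathcal T(\mathcal T^{\ge b},SJ)=0$ for all $J$.
- **(S2)** $y^i(SJ)$ is coherent for all $i$ and $J$.
- **(S3)** $H^0$ kills every composite of $b$ maps in $\mathcal E$, each of which is killed by $y^i$ for $|i|\le b$.

Call a homological functor $\Phi$ on $\mathcal E$ *admissible* if every $\Phi^i$ is coherent and $\Phi^i=0$ for $i\ll0$. Call it *bounded* if also $\Phi^i=0$ for $i\gg0$. We write $g_*$ for $\Phi(g)$.

**Theorem 3.1.** *Let $\mathcal T$ be approximable. On $\widehat{\mathcal E}$ the functor $y$ is full, its kernel has square zero, and its essential image consists of the admissible functors. It restricts to an equivalence between $(\widehat{\mathcal E}\cap\mathcal T^b)^{\rm op}$ and the bounded admissible functors.*

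### Towers

An *$m$-equivalence* is a map inducing isomorphisms on $H^i$ for $i\le m$. Its fibre lies in $\mathcal T^{\ge m+1}$. Conversely, a map with fibre in $\mathcal T^{\ge m+2}$ is an $m$-equivalence. So $L\in\widehat{\mathcal E}$ if and only if, for every $m$, there is an $m$-equivalence from $L$ to an object of $\mathcal E$.

By (S1), each $K\in\mathcal E$ lies in $\mathcal T^+$ and satisfies $\mathcal T(\mathcal T^{\ge m},K)=0$ for $m\gg0$. Hence $\mathcal T(-,K)$ inverts $m$-equivalences for $m\gg0$. So does each $y^i$.

A tower $\cdots\to L_2\to L_1$ in $\mathcal E$ is *Cauchy* if, for each $m$, almost all its maps are $m$-equivalences. It *presents* $L$ if we are given compatible maps $p_n:L\to L_n$ which, for each $m$, are almost all $m$-equivalences. In that case $yL=\operatorname{colim}yL_n$.

The next lemma does not use approximability.

**Lemma 3.2.**

1. *A Cauchy tower presents its homotopy limit, which therefore lies in $\widehat{\mathcal E}$. Every $L\in\widehat{\mathcal E}$ has a presentation, and is the homotopy limit of any tower presenting it.*
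2. *$\widehat{\mathcal E}$ is a thick subcategory of $\mathcal T^+$, and $yL$ is admissible for $L\in\widehat{\mathcal E}$.*
3. *For $X\in\mathcal T$ and $L\in\widehat{\mathcal E}$, the map $\mathcal T(X,L)\to\operatorname{Nat}(yL,yX)$ is onto. If $g$ is in its kernel, then $g$ factors through $\mathcal T^{\ge m}$ for every $m$, and $gf=0$ whenever $yf=0$.*

*Proof.* (1) Each tower $H^iL_n$ is eventually constant, so the Milnor sequence gives the first assertion. Given $L\in\widehat{\mathcal E}$, choose $m_n$-equivalences $p_n:L\to L_n$ with $L_n\in\mathcal E$. Take $m_{n+1}>m_n$ so large that $p_n$ factors through $p_{n+1}$. This is a presentation. For any presentation, a map $L\to\operatorname{holim}L_n$ lifting the $p_n$ is invertible on all $H^i$, hence invertible.

(2) Clearly $\widehat{\mathcal E}$ lies in $\mathcal T^+$ and is closed under shifts. Let $f:L\to M$ be a map in $\widehat{\mathcal E}$, and choose an $m$-equivalence $M\to M'$ with $M'\in\mathcal E$. The composite $L\to M'$ factors through some $m$-equivalence $L\to L'$ with $L'\in\mathcal E$. By the five lemma, an induced map $\operatorname{cone}(f)\to\operatorname{cone}(L'\to M')$ is an $(m-1)$-equivalence. So $\widehat{\mathcal E}$ is triangulated.

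Suppose $X\oplus X'\in\widehat{\mathcal E}$. The fibre $X\oplus X[-1]$ of $0\oplus1$ then lies in $\widehat{\mathcal E}$. The map
$$X\oplus X[-n]\to X[-n]\oplus X[-n-1]$$
that is the identity on $X[-n]$ and zero elsewhere has fibre $X\oplus X[-n-2]$. By induction, $X\oplus X[-n]\in\widehat{\mathcal E}$ for all odd $n>0$. Since $X\in\mathcal T^+$, the inclusion $X\to X\oplus X[-n]$ is an $m$-equivalence for large $n$. Thus $X\in\widehat{\mathcal E}$.

The objects $X$ with all $y^iX$ coherent form a thick subcategory, which contains $\mathcal E$ by (S2). It contains $L\in\widehat{\mathcal E}$ because $y^iL\cong y^iL_n$ for $n\gg0$. Finally, $y^iL=0$ for $i\ll0$ by (S1).

(3) We have $\operatorname{Nat}(yL,yX)=\lim\mathcal T(X,L_n)$. Surjectivity follows from the triangle
$$\prod L_n[-1]\to L\to\prod L_n\to\prod L_n.$$
If $yg=0$, then $p_ng=0$ for all $n$. So $g$ factors through the fibre of each $p_n$, and also through $\prod L_n[-1]$. Any map into this product is killed by precomposition with a map $f$ satisfying $yf=0$. ∎

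### A universal order of cells

For the rest of this section, assume that $\mathcal T$ is approximable, and fix $N$ such that $(\mathrm G_N)$ holds. Put
$$\mathcal C_d=\{SJ[-d]:J\in\mathcal J\}\subseteq\mathcal T^{\ge d-b}.$$

**Lemma 3.3.** *There is a sequence of integers $(d_t)_{t\in\mathbb Z}$, with $d_t\to\pm\infty$ as $t\to\pm\infty$, such that every $K\in\mathcal E$ is a summand of an object of*
$$\mathcal C_{d_t}*\mathcal C_{d_{t-1}}*\cdots*\mathcal C_{d_s}$$
*for some $s\le t$.*

*Proof.* Let the block $B_n$ consist of $Nb$ repetitions of the list
$$n-N-b,\ \ n-N-b+1,\ \dots,\ n+N+b.$$
Let $(d_t)$ be the concatenation of $\dots,B_{-1},B_0,B_1,\dots$.

Given $K$, choose $r$ with $K\in\mathcal T^{\ge r}$. Let $s$ be the first index of the block $B_r$, and put $K_{s-1}=K$. For $t\ge s$, form a triangle in $\mathcal E$
$$K_t\xrightarrow{f_t}K_{t-1}\to C_t,\qquad C_t\in\mathcal C_{d_t},$$
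whose second map generates the coherent functor $y^{d_t}K_{t-1}$. Then $y^{d_t}f_t=0$.

Consider the maps $f_t$ belonging to the block $B_n$. Their composite over one repetition of the list is killed by $y^i$ for all $|i-n|\le N+b$. By (S3) and its shifts, their composite over $b$ repetitions is killed by $H^j$ for all $|j-n|\le N$. By $(\mathrm G_N)$, their composite over the whole block is killed by $H^n_\heartsuit$.

Let $K^{(n)}$ be the object reached at the end of $B_n$, with $K^{(r-1)}=K$. We claim that $K^{(n)}\to K$ factors through $\mathcal T^{\ge n+1}$. This holds for $n=r-1$. Suppose $K^{(n-1)}\to K$ factors through $V\in\mathcal T^{\ge n}$. The composite $K^{(n)}\to K^{(n-1)}\to V$ is killed by $H^n_\heartsuit$, so (T) gives the claim for $n$.

Since $\mathcal T(\mathcal T^{\ge n+1},K)=0$ for large $n$, some $K_t\to K$ is zero. Then $K$ is a summand of its cone. By the octahedral axiom, this cone lies in $\mathcal C_{d_t}*\cdots*\mathcal C_{d_s}$. ∎

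### Representing a functor

**Lemma 3.4.** *For every admissible $\Phi$ there are $L\in\widehat{\mathcal E}$ and an epimorphism $yL\to\Phi$.*

*Proof.* Let $F\in\mathcal E$ and $x\in\Phi(F)$. Say that $(F,x)$ *covers* $K$ if the map $\mathcal T(F,K)\to\Phi(K)$, $g\mapsto g_*x$, is onto. Put
$$\mathcal X_t=\bigcup_{s\le t}\mathcal C_{d_t}*\cdots*\mathcal C_{d_s},\qquad\text{so that}\quad\mathcal X_t=\mathcal C_{d_t}*\mathcal X_{t-1}.$$
We construct a Cauchy tower $(F_t)$ and compatible elements $x_t\in\Phi(F_t)$ such that $(F_t,x_t)$ covers every object of $\mathcal X_t$. For $t\ll0$, the functor $\Phi$ vanishes on $\mathcal X_t$. We start at such an index with $(0,0)$.

Suppose $(F,x)=(F_{t-1},x_{t-1})$ is given, and put $d=d_t$. The map $y^{d-1}F\to\Phi^{d-1}$ defined by $x$ has coherent kernel. Choose a generator $u:F\to C[1]$ of this kernel, where $C\in\mathcal C_d$, and form a triangle
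$$C\to F'\xrightarrow{q}F\xrightarrow{u}C[1].$$
Since $u_*x=0$, there is $x'\in\Phi(F')$ with $q_*x'=x$. Choose also a generator $w\in\Phi(C')$ of $\Phi^d$, where $C'\in\mathcal C_d$. Set
$$F_t=F'\oplus C',\qquad x_t=(x',w),$$
with transition map $(q,0)$. Its fibre $C\oplus C'$ lies in $\mathcal T^{\ge d_t-b}$, so the tower is Cauchy.

To check the covering property, take $z\in\Phi(K)$ and a triangle
$$C''\xrightarrow{\iota}K\xrightarrow{p}K_0\xrightarrow{\delta}C''[1],\qquad C''\in\mathcal C_d,\quad K_0\in\mathcal X_{t-1}.$$
By induction there is $g:F\to K_0$ with $g_*x=p_*z$. Then $(\delta g)_*x=0$, so $\delta g$ factors through $u$. Hence $\delta gq=0$, and $gq=pg'$ for some $g':F'\to K$. The element $z-g'_*x'$ is killed by $p_*$, so it comes from $\Phi(C'')$. It therefore equals $(\iota v)_*w$ for some $v:C'\to C''$. The map $(g',\iota v):F_t\to K$ sends $x_t$ to $z$.

Let $L=\operatorname{holim}F_t$. The $x_t$ define a map $yL=\operatorname{colim}yF_t\to\Phi$. It is onto at every summand of an object of some $\mathcal X_t$. By Lemma 3.3, it is onto everywhere. ∎

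**Lemma 3.5.** *Every admissible $\Phi$ is a retract of $yZ$ for some $Z\in\widehat{\mathcal E}$.*

*Proof.* Choose an epimorphism $\pi:yL\to\Phi$. Its kernel is homological, because the kernel of an epimorphism of exact complexes is exact. So the kernel is admissible. Lemmas 3.4 and 3.2(3) give a map $f:L\to M$ in $\widehat{\mathcal E}$ and an exact sequence
$$yM\xrightarrow{yf}yL\xrightarrow{\pi}\Phi\to0.$$

Choose presentations $p_n:L\to L_n$ and $q_n:M\to M_n$. After passing to a subsequence of the first, we may assume that
$$\mathcal T(L_k,K)\to\mathcal T(L,K)\ \text{ is bijective for }K\in\{M_n,M_n[-1]\}\text{ and }k\ge n.\tag{2}$$
There is then a unique map of towers $f_n:L_n\to M_n$ with $f_np_n=q_nf$. The elements $x_n=\pi(p_n)\in\Phi(L_n)$ are compatible, and $(f_n)_*x_n=0$. Form triangles
$$M_n[-1]\xrightarrow{\partial_n}Z_n\xrightarrow{j_n}L_n\xrightarrow{f_n}M_n.$$
Choose $z_n\in\Phi(Z_n)$ with $(j_n)_*z_n=x_n$. Choose also maps $g_n:Z_{n+1}\to Z_n$ completing the transition maps to morphisms of triangles.

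We now correct the $g_n$ to make the $z_n$ compatible. The element $z_n-(g_n)_*z_{n+1}$ is killed by $(j_n)_*$, so it equals $(\partial_n)_*w$ for some $w\in\Phi(M_n[-1])$. Since $\pi$ is onto, (2) gives $v:L_{n+1}\to M_n[-1]$ with $v_*x_{n+1}=w$. Replace $g_n$ by
$$g_n+\partial_nv\,j_{n+1}.$$
We still have a morphism of triangles, since $j_n\partial_n=0$ and $j_{n+1}\partial_{n+1}=0$. Now $(g_n)_*z_{n+1}=z_n$.

By the five lemma, the tower $(Z_n)$ is Cauchy. Let $Z\in\widehat{\mathcal E}$ be its homotopy limit. The $z_n$ define $\rho:yZ\to\Phi$, and the $j_n$ define $\lambda:yL\to yZ$. By construction $\rho\lambda=\pi$, and $\lambda\circ yf=0$ because $f_nj_n=0$. Hence $\lambda=\sigma\pi$ for some $\sigma:\Phi\to yZ$. Then $\rho\sigma\pi=\pi$, so $\rho\sigma=1$. ∎

**Proof of Theorem 3.1.** By Lemma 3.2, $y$ is full, has square-zero kernel, and takes values in admissible functors. Let $\Phi$ be admissible. By Lemma 3.5, it is the image of an idempotent endomorphism of some $yZ$. Idempotents lift modulo a square-zero ideal, so this one comes from an idempotent of $Z$. The corresponding summand $L$ lies in $\widehat{\mathcal E}$ by Lemma 3.2(2), and $yL\cong\Phi$.

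A map out of a bounded object that factors through every $\mathcal T^{\ge m}$ is zero. So $y$ is faithful on $\widehat{\mathcal E}\cap\mathcal T^b$. If $L$ is bounded, then $yL$ is bounded by (S1).

Conversely, suppose $L\in\widehat{\mathcal E}$ and $y^iL=0$ for $i\ge n$. Given $j\ge n+b$, choose a map $L\to F$ with $F\in\mathcal E$ that is inverted by $H^j$ and by the $y^i$ with $|i-j|\le b$. Applying (S3) to the identity of $F[j]$ gives $H^jL=H^jF=0$. Thus $L$ is bounded by Lemma 2.1. ∎

## 4. Proofs of Theorems A and B

### Proof of Theorem A

Let $\mathcal J$ be the category of finite direct sums of modules $I_{\mathfrak m}$. We use the following parts of Matlis theory [Ma].

- The $I_{\mathfrak m}$ cogenerate, and $\operatorname{Hom}_R(I_{\mathfrak m},I_{\mathfrak n})=0$ for $\mathfrak m\ne\mathfrak n$.
- A module is artinian if and only if it embeds in an object of $\mathcal J$.
- For artinian $A$, evaluation is an isomorphism $A\cong\prod_{\mathfrak m}\operatorname{Hom}_{\widehat R_{\mathfrak m}}(\operatorname{Hom}_R(A,I_{\mathfrak m}),I_{\mathfrak m})$.

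Embedding cokernels in objects of $\mathcal J$ gives weak cokernels. A functor on $\mathcal J$ amounts to a family of $\widehat R_{\mathfrak m}$-modules. It is coherent exactly when these are finitely generated and almost all zero. If $A$ is artinian, an exact sequence $0\to A\to J_0\to J_1$ shows that $\operatorname{Hom}_R(A,-)$ is coherent.

Put $SJ=E_J$. Then
$$y^iX=\operatorname{Hom}_R(H^iX,-),\qquad H^iE_J=\operatorname{Hom}_R(H^{-i}G,J).\tag{3}$$
These formulas give (S1) with $b=a$. Since $H^{-i}G$ is finitely generated, $H^iE_J$ is artinian, which gives (S2). Condition (S3) holds because $y^0f=0$ already implies $H^0f=0$. So Theorem 3.1 applies. Here "admissible" means locally finite, and "bounded admissible" means finite.

*Part 1.* Objects of $\mathcal E$ have all $H^i$ artinian, hence so do objects of $\widehat{\mathcal E}$. Conversely, let $X\in\mathcal T^+$ have all $H^iX$ artinian. Then $yX$ is admissible, so $yX\cong yL$ for some $L\in\widehat{\mathcal E}$. By Lemma 3.2(3), this isomorphism comes from a map $f:X\to L$. By (3) and cogeneration, every $H^if$ is invertible. So $X\cong L$.

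*Part 2.* Only faithfulness remains. Let $g:X\to L$ satisfy $yg=0$, with $L\in\mathcal T_c^+$. By Lemma 3.2(3), $g$ factors through every $\mathcal T^{\ge m}$. Hence $g$ is *phantom*: it kills all maps from compact objects. By Krause [K, Theorem 1.8], phantom maps into $L$ vanish if $M=\mathcal T(-,L)|_{\mathcal T^c}$ is injective in the category of additive functors $(\mathcal T^c)^{\rm op}\to\mathrm{Ab}$.

This injectivity follows by a standard argument from the fact that $M$ has artinian values (compare [KR, BIKP]). The functor $M_{\mathfrak m}^\vee=\operatorname{Hom}_R(M(-),I_{\mathfrak m})$ on $\mathcal T^c$ is homological. Hence it is a filtered colimit of representables, and so flat. Therefore
$$\operatorname{Nat}\big(-,\operatorname{Hom}_{\widehat R_{\mathfrak m}}(M_{\mathfrak m}^\vee,I_{\mathfrak m})\big)\cong\operatorname{Hom}_{\widehat R_{\mathfrak m}}(-\otimes_{\mathcal T^c}M_{\mathfrak m}^\vee,I_{\mathfrak m})$$
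is exact. By Matlis duality, $M$ is the product of the injective functors $\operatorname{Hom}_{\widehat R_{\mathfrak m}}(M_{\mathfrak m}^\vee,I_{\mathfrak m})$. Thus $M$ is injective and $g=0$.

*Part 3.* The first assertion is part of Theorem 3.1. Over an artinian ring, a module is artinian if and only if it is finitely generated. So the second assertion follows from Part 1 and (1). ∎

### Proof of Theorem B

The functor $\Gamma$ preserves coproducts, as one checks on cohomology. So $E$ exists by Brown representability. Represent $\omega$ by a complex of injective modules in degrees $[-c,c]$. The functor $\mathbb D=\mathbf R\operatorname{Hom}_R(-,\omega)$ is a duality on complexes with finitely generated cohomology modules [H, V.2].

Let $\mathcal J$ be the category of finitely generated free $R$-modules, and put $S(R^n)=E^n$. Evaluation at $R$ identifies coherent functors with finitely generated modules. Writing $H^i$ also for the cohomology of complexes, we have
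$$y^iX=H^{-i}(\mathbb D\Gamma X),\qquad H^iE=H^i(\mathbb D\Gamma G).$$
Take $b=a+2c+1$. These formulas give (S1). They also show that $\Gamma E$ has finitely generated cohomology modules, which gives (S2).

For a map $f$ in $\mathcal E_\omega$, biduality identifies $H^0f$ with $\operatorname{Hom}_{\mathbf D(R)}(\mathbb D\Gamma f,\omega)$. If $y^if=0$ for $|i|\le c$, then $\mathbb D\Gamma f$ is killed by each of the functors
$$\operatorname{Hom}_{\mathbf D(R)}(-,\omega^j[-j])=\operatorname{Hom}_R(H^j(-),\omega^j).$$
The complex $\omega$ is a $(2c+1)$-fold extension of the $\omega^j[-j]$. So the dual ghost lemma gives (S3).

Theorem 3.1 now gives Part 2. Objects of $\widehat{\mathcal E}_\omega$ have all $H^i$ finitely generated. Conversely, if $X\in\mathcal T^+$ has this property, then $yX$ is admissible. As before, we obtain $f:X\to L$ with $L\in\widehat{\mathcal E}_\omega$ and $yf$ invertible. Then $\mathbb D\Gamma f$ is invertible, hence so are $\Gamma f$ and $f$. This proves Part 1. Part 3 follows from Part 1, Theorem 3.1 and (1). ∎

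## 5. Necessity of approximability

**Proposition 5.1.** *If $\mathcal T$ satisfies $(*)$ and $(\mathrm G_N)$, then it is approximable.*

*Proof.* Let $X=X_0\in\mathcal T^{\le0}$. Form triangles $Q_k\to X_k\to X_{k+1}$, where $Q_k$ is the coproduct of the sources of all maps $G[-i]\to X_k$ with $i\ge-N$. Put $D=\operatorname{hocolim}X_k$. Then $H^iD=0$ for $i\ge-N$, so $D\in\mathcal T^{\le-1}$ by Lemma 2.1. In the triangle
$$P\to X\to D$$
we therefore have $P\in\mathcal T^{\le0}$.

Put $B=N+a+2$, and let $Z\in\mathcal T^{\le-B}$. Then $\mathcal T(Q_k,Z[j])=0$ for $j\ge-2$. So $\mathcal T(X_{k+1},Z[j])\to\mathcal T(X_k,Z[j])$ is bijective for $j\ge-1$. By the Milnor sequence, $\mathcal T(D,Z[j])\to\mathcal T(X,Z[j])$ is bijective for $j\ge0$. Hence
$$\mathcal T(P,\mathcal T^{\le-B})=0.$$

Now put $P_0=P$, and form triangles $Q'_k\to P_k\to P_{k+1}$ in the same way, using all maps $G[-i]\to P_k$ with $|i|\le N+B$. Any $N$ consecutive maps $P_k\to P_{k+1}$ have composite killed by $H^n_\heartsuit$ for all $|n|\le B$. By (T) and induction, $P\to P_{Nj}$ factors through $\mathcal T^{\le-j}$ for $0\le j\le B$. Thus $P\to P_{NB}$ is zero, and $P$ is a summand of its fibre. It follows that
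$$P\in\overline{\langle G\rangle}_{NB}^{[-N-B,\,N+B]}.$$
These bounds do not depend on $X$. ∎

### Proof of Theorem C

Let $\mathcal J$ be the category of powers of $I$, which has weak cokernels. Put $SJ=E_J$, so that $S(I^\kappa)=E^\kappa$.

A functor $\phi$ on $\mathcal J$ is coherent if and only if all the maps $\phi(I^\kappa)\to\phi(I)^\kappa$ are bijective. Necessity follows from the exactness of products of abelian groups. For sufficiency, take $\kappa=\phi(I)$. The tautological element of $\phi(I^\kappa)$ defines a map $\mathcal J(I^\kappa,-)\to\phi$ that is onto at $I$, hence at every power of $I$. Its kernel again preserves these powers, so it too has a generator.

Thus "admissible" means continuous. By (3), conditions (S1)–(S3) hold, and $yX$ is admissible for every $X\in\mathcal T^+$.

**(a) ⇒ (b)** follows from Theorem 3.1.

**(b) ⇒ (c).** Let $X\in\mathcal T^+$. By (b) and Lemma 3.2(3), there is $f:X\to L$ with $L\in\widehat{\mathcal E}_\Pi$ and $yf$ invertible. By (3), $f$ is invertible.

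**(c) ⇒ (a).** By Proposition 5.1, it suffices to prove $(\mathrm G_N)$ for some $N$. Suppose instead that, for every $N$, there is a composite $f_N:Y_N\to X_N$ of $N$ $N$-ghosts with $H^0_\heartsuit f_N\ne0$. Put
$$X=\prod_NX_N^{\ge0}\in\mathcal T^{\ge0}.$$
By (c), there is a map $X\to F$ with $F\in\mathcal E_\Pi$ and fibre in $\mathcal T^{\ge1}$. Each composite
$$u_N:X_N\to X_N^{\ge0}\to X\to F$$
induces a monomorphism on $H^0_\heartsuit$. So $u_Nf_N\ne0$ for all $N$.

However, for some $n$, the object $F$ is a summand of an $n$-fold extension of objects $E^\kappa[-i]$ with $|i|\le n$. By (3), each $\mathcal T(-,E^\kappa[-i])$ kills $n$-ghosts. The dual ghost lemma gives $u_nf_n=0$, a contradiction.

The last sentence of Theorem C follows from (c) and Theorem 3.1. ∎

I do not claim that the conclusion of Theorem A alone forces approximability. But its hypothesis cannot be weakened to weak approximability, where the bound on the number of extensions is dropped.

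**Example 5.2.** Let $k$ be a field, and let $\mathcal T\subseteq\mathbf D(k[t])$ consist of the complexes with $t$-power torsion cohomology. This category is weakly approximable [N24, Theorem 3.2]. It has the compact generator $G=k[t]/(t)$, and it is locally Hom-finite over $R=k$.

The Koszul resolution of $G$ gives $E_k\cong G[1]$. So $\mathcal E$ consists of the complexes in $\mathcal T$ with finite-dimensional total cohomology. Every complex over $k[t]$ is the sum of its shifted cohomology modules, and every nonzero $t$-power torsion module has a nonzero socle. Hence $\mathcal T^{\ge m}$ consists of the complexes whose ordinary cohomology lies in degrees $\ge m$. Objects of $\mathcal T_c^+$ therefore have finite-dimensional ordinary cohomology in each degree.

The injective module $X=k[t,t^{-1}]/k[t]$ is thus not in $\mathcal T_c^+$. However, $\mathcal T(G,X)=k$ and $\mathcal T(G,X[i])=0$ for $i\neq0$, so $yX$ is a finite functor. If $yX\cong yL$ with $L\in\mathcal T_c^+$, then Lemma 3.2(3) and formula (3) would give $X\cong L$. So this finite functor is not represented in $\mathcal T_c^+$.

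## 6. Approximability is left–right symmetric

The ghost condition also gives a criterion that involves only compact objects. Other reformulations of approximability appear in [CNS, §2.1]; the point of this one is that it is self-dual.

**Proposition 6.1.** *Assume $(*)$. Then $\mathcal T$ is approximable if and only if there is an $N$ such that every compact object is, for some $m$, a summand of an object of*
$$\mathcal W_m*\mathcal W_{m-1}*\cdots*\mathcal W_{-m},\qquad\mathcal W_n=\langle G\rangle_N^{[n-N,\,n+N]}.$$

*Proof.* We first recall a standard factorization argument (compare [BV, §2.2]). For a class $\mathcal A$ of compact objects closed under finite sums, let $\mathcal A^\uparrow$ consist of the $X$ such that every map from a compact object to $X$ factors through $\mathcal A$. This class is closed under coproducts and summands, and
$$\mathcal A^\uparrow*\mathcal B^\uparrow\subseteq(\mathcal A*\mathcal B)^\uparrow.\tag{4}$$
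Indeed, take a triangle $X\to Y\to Z$ with $X\in\mathcal A^\uparrow$ and $Z\in\mathcal B^\uparrow$, and a map $K\to Y$ with $K$ compact. Factor $K\to Z$ through $B\in\mathcal B$, and let $K'$ be the fibre of $K\to B$. The map $K'\to Y$ lifts to $X$, so it factors through some $A\in\mathcal A$. Then $K\to Y$ factors through the homotopy pushout of $A\leftarrow K'\to K$, which lies in $\mathcal A*\mathcal B$.

Suppose $\mathcal T$ is approximable with constant $N$. Iterating the definition and using (4) gives
$$\mathcal T^{\le m}\subseteq(\mathcal W_m*\cdots*\mathcal W_{-m})^\uparrow*\mathcal T^{\le-m-1}.$$
If $K$ is compact and $m$ is large, then $K\in\mathcal T^{\le m}$ and $\mathcal T(K,\mathcal T^{\le-m-1})=0$. So the identity of $K$ factors through $\mathcal W_m*\cdots*\mathcal W_{-m}$.

Conversely, assume the criterion and put $M=N(2N+a)$. By Proposition 5.1, it suffices to prove $(\mathrm G_M)$. Let $f:Y\to X$ be a composite of $M$ $M$-ghosts. Every compact object is a summand of an object of $\mathcal U*\mathcal V*\mathcal T^{\le-1}$, where
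$$\mathcal U=\mathcal W_m*\cdots*\mathcal W_{N+a},\qquad\mathcal V=\mathcal W_{N+a-1}*\cdots*\mathcal W_{-N}.$$
We have $\mathcal T(\mathcal U,Y^{\le0})=0$, $\mathcal T(\mathcal V,f)=0$ and $\mathcal T(\mathcal T^{\le-1},X^{\ge0})=0$. By the ghost lemma, $Y^{\le0}\to X^{\ge0}$ is phantom.

It remains to show that a phantom map from an object of $\mathcal T^{\le0}$ to $V\in\mathcal T^{\ge0}$ is zero. The objects of $\mathcal T^{\le0}$ with no nonzero phantom map to $V$ include the $G[n]$ with $n\ge0$, and are closed under coproducts and summands. We check that they are closed under extensions.

Put $\mathcal A=\mathcal T^c\cap\mathcal T^{\le0}$, so that $\mathcal T^{\le0}\subseteq\mathcal A^\uparrow$ by (4). Let $W'\to W\to W''$ be a triangle whose outer terms have the property. A phantom map $W\to V$ vanishes on $W'$, so it factors through some $g:W''\to V$.

Take a map $K\to W''$ with $K\in\mathcal A$. The composite $K\to W'[1]$ factors through $K'[1]$ for some $K'\in\mathcal A$. Let $K''$ be the fibre of $K\to K'[1]$. The map $K''\to W''$ lifts to $W$, so $K''\to V$ is zero. Hence $K\to V$ factors through $K'[1]\in\mathcal T^{\le-1}$ and is zero. Thus $g$ is phantom, and so $g=0$. ∎

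**Corollary 6.2.** *Let $\mathcal T'$ be compactly generated, with $(\mathcal T')^c$ triangle equivalent to $(\mathcal T^c)^{\rm op}$. Then $\mathcal T'$ is approximable if and only if $\mathcal T$ is. In particular this applies to $\mathbf D(A)$ and $\mathbf D(A^{\rm op})$ for any dg algebra $A$.*

*Proof.* The object $G$ corresponds to a compact generator of $\mathcal T'$. Passing to the opposite category preserves $(*)$, replaces $\mathcal W_n$ by $\mathcal W_{-n}$, and reverses the order of $*$. So it preserves the criterion of Proposition 6.1. ∎
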